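# A short proof of mesoprimary decomposition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kahle and Miller proved that every binomial ideal, over any field, is the intersection of the coprincipal components cogenerated by its essential witnesses, and that this intersection is a combinatorial mesoprimary decomposition. They obtained this by first developing a parallel theory for monoid congruences. We give a short, self-contained proof of both decomposition theorems, with the same witnesses and the same components. It uses only the Hilbert basis theorem, localization and linear algebra.

## 1. Introduction

### Previous work

Eisenbud and Sturmfels [ES] proved that binomial ideals have cellular decompositions over any field, and binomial primary decompositions over algebraically closed fields. Kahle and Miller [KM] constructed canonical *mesoprimary decompositions* over any field. Their main results are Theorems 13.2 and 13.3 and Corollary 13.5 for ideals, and Theorems 8.3 and 8.4 and Corollary 8.11 for congruences. These are Theorems A and B below.

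To my knowledge, the proof in [KM] is still the simplest complete one in the literature.

- Kahle, Miller and O'Neill [KMO, Lemma 5.6] isolate its final step as a criterion on socles, but take the properties of the components from [KM].
- Matusevich and O'Neill [MO] simplify the definitions for positively graded ideals, but quote both the decomposition theorem and the fact that its components are mesoprimary.
- O'Neill extends the theory to modules by the same two-stage plan [O1], and removes redundant components from the decomposition of a congruence [O2].
- Matusevich and Ojeda survey the subject in [MOj]. As they stress, an intersection of mesoprimary ideals need not be a mesoprimary decomposition in the sense of [KM]. We prove the stronger statement.

### What is new

The theorems are Kahle and Miller's. What is new is the proof, which makes three simplifications.

1. One linear functional, a coefficient summed over an orbit of a stabilizer, determines the structure of each component (Lemma 4). It replaces the structure theory of mesoprimary congruences and the lifting of that theory to ideals.
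2. Nilpotence modulo a component follows directly from the socle element that defines its witness (Lemma 3).
3. Congruences need no separate theory. Their theorem follows from the argument for ideals, applied to a binomial over $\mathbb F_2$.

| Step | In [KM] | Here |
|---|---|---|
| Finiteness | 5.6, 12.4 | Lemma 3(a) |
| Nilpotence | 2.8, 4.11, 7.9, 12.2 | Lemma 3(b) |
| Component congruences are mesoprimary | 7.11, via 6.7, 6.5, 6.1, 4.21, 4.20, 3.12 and primary decomposition of congruences | Lemmas 4, 5 |
| Lifting components to ideals | 9.5, 9.12, 12.17 | no separate step |
| Merged components are mesoprimary | 3.7, 6.9, 8.10 | no separate step |
| The intersections are correct | two arguments, 8.4 and 13.3 | one argument, from Lemmas 2 and 4(a) |

Some ingredients are old. The strategy of multiplying into a socle and choosing a minimal term comes from [KM], as does the finiteness argument for socles. Lemma 1 is essentially [ES, Proposition 1.11]. Lemma 2 is the usual maximal-annihilator argument. Lemma 3(b) begins with the usual proof of Krull's intersection theorem for a principal ideal. Studying ideals through functionals goes back to Macaulay's inverse systems, and a related device underlies the irreducible closures of [KMO], where it is applied to ideals already known to be coprincipal. No result from the references is used without proof.

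## 2. Definitions and statements

The notions below are those of [KM]; see also the summary in [KMO, §2]. The appendix checks the places where our wording differs.

Let $k$ be a field and $Q$ a finitely generated commutative monoid. We write $Q$ multiplicatively and identify it with the monomials of the noetherian ring $k[Q]$. We use the same letter for an element and its images. We say that $a$ *strictly divides* $b$ if $a\mid b$ and $b\nmid a$.

A *prime* is a subset $P\subset Q$, possibly empty, such that $PQ\subseteq P$ and $Q\setminus P$ is a submonoid. A prime is determined by the generators of $Q$ it contains, so there are finitely many. Inverting $Q\setminus P$ gives the monoid $Q_P$. It is the disjoint union of its unit group $G_P$ and the set $P_P=G_PP$.

### Congruences

A *nil* is a nonidentity element $\infty$ with $q\infty=\infty$ for all $q$. A monoid has at most one. An element is *nilpotent* if some power of it is nil.

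For a congruence $\sim$ on $Q$, let $\overline Q_P$ be the monoid $Q/{\sim}$ with the image of $Q\setminus P$ inverted. Let $K_q\subseteq G_P$ be the stabilizer of $q\in\overline Q_P$.

- The congruence is *$P$-mesoprimary* if the following hold in $Q/{\sim}$: elements of $P$ are nilpotent; elements outside $P$ are cancellative; and if $s,t\notin P$ and $qs=qt$ is not nil, then $s=t$.
- A *cogenerator* of such a congruence is an element of $Q$ that is not nil in $\overline Q_P$, but whose product with every nonunit of $\overline Q_P$ is nil. The congruence is *coprincipal* if cogenerators exist and all divide one another in $\overline Q_P$.
- For any congruence, $w\in Q$ is a *key witness* for $P$ if some $v\ne w$ in $\overline Q_P$ satisfies $pv=pw$ for all $p\in P$ and does not strictly divide $w$.
- The *$P$-prime congruence at $w$* identifies all elements of $P$, and identifies $s,t\notin P$ when $s/t\in K_w$. It is *associated* to $\sim$ if $w$ is a key witness for $P$.
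- The *coprincipal component* $\sim_w^P$ identifies $a,b\in Q$ when, in $\overline Q_P$, neither divides $w$ or $b\in K_wa$.

### Binomial ideals

A *binomial ideal* $I$ is generated by elements $a-\lambda b$ with $a,b$ monomials and $\lambda\in k$. It *induces* the congruence in which $a\sim_I b$ if $a-\lambda b\in I$ for some $\lambda\in k^*$.

A proper binomial ideal is *$P$-mesoprimary* if its congruence is $P$-mesoprimary and it is maximal among the proper binomial ideals inducing that congruence. Its cogenerators are those of its congruence, and it is *coprincipal* if its congruence is.

**Lemma 1.** *Let $M$ be a commutative monoid. An ideal $I\subseteq k[M]$ is binomial if and only if $k[M]/I$ is the direct sum of the distinct lines spanned by images of monomials.*

*Proof.* The relation $\sim_I$ makes sense for any ideal, and each of its classes spans a line or zero in $k[M]/I$. So the sum is direct exactly when $I$ is spanned by elements supported on single classes. A binomial ideal is spanned by its binomials, and so has this property. Conversely, an element of $I$ supported on one class is a linear combination of binomials in $I$. ∎

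Fix a binomial ideal $I\subseteq k[Q]$ and a prime $P$, and put
$$A=A_P=k[Q_P]/I\,k[Q_P],\qquad U=k^*G_P\subseteq k[Q_P].$$
A *term* is a nonzero element of $A$ of the form $\lambda q$ with $\lambda\in k^*$ and $q\in Q_P$. By Lemma 1, each $f\in A$ is uniquely a sum of pairwise nonproportional terms, the *terms of $f$*.

The monoid $\overline Q_P$ of $\sim_I$ consists of the terms up to scalars, together with $0$ if some monomial vanishes in $A$. Thus for terms, $a\mid b$ means that $b=ca$ for a term $c$. The abelian group $U$ permutes the terms. For a term $w$, set
$$H_w=\{u\in U: uw=w\}.$$

- The *$P$-mesoprime of $I$ at $w$* is the preimage in $k[Q]$ of the ideal of $k[Q_P]$ generated by $P$ and the elements $1-h$, $h\in H_w$.
- The *coprincipal component* $W_w^P$ is the preimage in $k[Q]$ of the ideal of $A$ generated by the terms not dividing $w$ and the elements $1-h$, $h\in H_w$.
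- The *socle* of $A$ is the ideal $S=\{f\in A: Pf=0\}$. We call $w$ a *corner* if it is a term of some $f\in S$ and no term of $f$ strictly divides it.
- An element $w\in Q$ is an *essential witness* for $P$ if it is a corner in $A$ or a key witness of $\sim_I$ for $P$. The $P$-mesoprime at $w$ is then *associated* to $I$.

A key witness is nonzero in $A$, since every other element of $\overline Q_P$ strictly divides $0$. So every essential witness is a term. The objects $H_w$ and $W_w^P$ depend only on the orbit $Uw$. So do the properties of being a corner and of being a key witness.

### The theorems

A finite intersection $I=\bigcap W_i$ of $P_i$-mesoprimary ideals is a *combinatorial mesoprimary decomposition* if each cogenerator of each $W_i$ is an essential witness of $I$ for $P_i$, at which $I$ and $W_i$ have the same $P_i$-mesoprime. A *key mesoprimary decomposition* of a congruence is defined in the same way, using key witnesses and $P_i$-prime congruences.

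**Theorem A (Kahle–Miller).** *Let $I\subseteq k[Q]$ be a binomial ideal. As $P$ ranges over the primes and $w$ over the essential witnesses for $P$, only finitely many ideals $W_w^P$ occur. Each is coprincipal with cogenerator $w$, and*
$$I=\bigcap_{P,w}W_w^P$$
*is a combinatorial mesoprimary decomposition. There is also such a decomposition with exactly one component for each associated mesoprime.*

**Theorem B (Kahle–Miller).** *Let $\sim$ be a congruence on $Q$. As $P$ ranges over the primes and $w$ over the key witnesses for $P$, only finitely many congruences $\sim_w^P$ occur. Each is coprincipal with cogenerator $w$, and*
$$\sim\;=\;\bigcap_{P,w}\sim_w^P$$
*is a key mesoprimary decomposition. There is also such a decomposition with exactly one component for each associated prime congruence.*

An empty intersection means the unit ideal or the universal congruence.

## 3. Witnesses

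**Lemma 2.** *If $f\in k[Q]\setminus I$, there are $m\in Q$ and a prime $P$ such that $mf$ is a nonzero element of the socle of $A_P$.*

*Proof.* Among the nonzero elements $mf$ of $k[Q]/I$ with $m\in Q$, choose one, $g$, whose annihilator is maximal. Let $P=\{p\in Q:pg=0\}$. If $s\notin P$, then $sg$ has the same annihilator as $g$, so $st\notin P$ for every $t\notin P$. Hence $P$ is prime. By the definition of $P$, the element $g$ is killed by $P$ and is nonzero in $A_P$. ∎

**Lemma 3.** *Fix a prime $P$.*

*(a) The essential witnesses for $P$ lie in finitely many $U$-orbits of terms.*

*(b) If $w$ is an essential witness for $P$ and $p\in P$, then some power of $p$ does not divide $w$ in $\overline Q_P$.*

*Proof.* We first prove both statements for corners.

(a) Let $f_1,\dots,f_r$ generate the ideal $S$. They are killed by $P_P$, so the elements $uf_i$ with $u\in U$ span $S$. Hence every term of an element of $S$ lies in the orbit of a term of some $f_i$.

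(b) Suppose that $w=p^nc_n$ for all $n\geq1$. Since $A$ is noetherian, $c_n=\sum_{i<n}r_ic_i$ for some $n$ and some $r_i\in A$. Multiplying by $p^n$ gives
$$w=\sum_{i<n}r_ip^{n-i}w\in pwA.$$
By Lemma 1, it follows that $w=ew$, where $e=cp$ for some term $c$.

Take $f\in S$ as in the definition of the corner $w$. Since $ef=0$ and $ew=w$, there is another term $v$ of $f$ such that $ev$ is a nonzero scalar multiple of $w$. Then $v\mid w$, so $w\mid v$ by the choice of $f$. But $e$ fixes every multiple of $w$. Thus $v=ev$ is proportional to $w$, a contradiction.

For key witnesses, both statements depend only on the congruence $\sim_I$. We may therefore replace $I$ by $\langle a-b:a\sim_I b\rangle$, for which $A=k[\overline Q_P]$. Now each key witness $w$ is a corner, as shown by the socle element $w-v$. ∎

## 4. Components

Fix $P$, and let $\Omega$ be a nonempty finite set of terms that all have the same stabilizer $H\subseteq U$. Let $D$ be the set of terms dividing some member of $\Omega$. Note that $1\in D$ and $UD=D$.

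Let $J\subseteq A$ be the ideal generated by the terms outside $D$ and the elements $1-h$, $h\in H$. Let $W_\Omega$ be its preimage in $k[Q]$. Thus $W_{\{w\}}=W_w^P$.

**Lemma 4.** *Let $a\in D$.*

*(a) No element of $J$ has a term proportional to a member of $\Omega$.*

*(b) We have $a\notin J$, and the terms congruent to $a$ modulo $J$ are exactly those in $Ha$.*

*(c) The stabilizer in $U$ of the class of $a$ in $A/J$ is $H$.*

*Proof.* Choose a term $c$ with $ca\in\Omega$. Multiplying by $c$ shows that
$$u\in U,\quad ua\in Ha\quad\Longrightarrow\quad u\in H.\tag{1}$$
The only scalar in $H$ is $1$, so the sets $\lambda Ha$, for $\lambda\in k^*$, are pairwise disjoint. By Lemma 1, there is therefore a linear functional $\delta_a:A\to k$ given on terms by
$$\delta_a(b)=\begin{cases}\lambda&\text{if }b\in\lambda Ha,\\ 0&\text{if }b\notin k^*Ha.\end{cases}$$
As a vector space, $J$ is spanned by the terms outside $D$ and the differences $b-hb$, with $b$ a term and $h\in H$. The functional kills both kinds of element, so $\delta_a(J)=0$.

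For $w\in\Omega$ we have $Hw=\{w\}$, so $\delta_w$ is simply the coefficient of $w$. This gives (a).

Since $\delta_a(a)=1$, we have $a\notin J$. Any term $b\equiv a\pmod J$ also has $\delta_a(b)=1$, and so lies in $Ha$. Conversely, $ha\equiv a$ for $h\in H$. This gives (b).

Part (c) follows from (b) and (1). ∎

It remains to read off the required properties of $W_\Omega$.

**Lemma 5.** *Suppose that $\Omega$ consists of essential witnesses for $P$. Then $W=W_\Omega$ is a $P$-mesoprimary binomial ideal. Each of its cogenerators lies in $U\Omega$, and has stabilizer $H$ both for $I$ and for $W$. If $\Omega=\{w\}$, then $W$ is coprincipal with cogenerator $w$.*

*Proof.* The ring $B=A/J$ is a quotient of $k[Q_P]$ by a binomial ideal, and $k[Q]/W$ is its subalgebra spanned by $Q$. Lemma 1, used in both directions, shows that $W$ is binomial. Also $B=k[Q_P]/Wk[Q_P]$, so $B$ plays the role for $W$ that $A$ plays for $I$. By Lemma 4, the terms of $B$ are the images of the elements of $D$, and each has stabilizer $H$. In particular, $W$ is proper.

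*The congruence is mesoprimary.* Elements outside $P$ are units in $B$, and hence cancellative modulo $\sim_W$. Each $p\in P$ has a power that vanishes in $B$, by Lemma 3(b) and the finiteness of $\Omega$.

A monomial of $Q$ or $Q_P$ is nil modulo $\sim_W$ exactly when it vanishes in $B$. Indeed, if $P\neq\varnothing$, the vanishing monomials form a nonempty absorbing class that does not contain $1$. If $P=\varnothing$, no monomial vanishes, and a cancellative monoid has no nil.

Suppose that $qs\sim_W qt$ is not nil, with $s,t\notin P$. Then $\lambda s/t$ fixes the term $q$ of $B$ for some $\lambda\in k^*$. So $\lambda s/t$ lies in $H$, and equals $1$ in $B$. Hence $s\sim_W t$.

*Maximality.* Let $W'\supseteq W$ be a proper binomial ideal with the same congruence. Every monomial in $W'$ is nil, and hence lies in $W$. Because the congruences agree, every binomial in $W'$ is congruent modulo $W$ to $\mu a$ for some $\mu\in k$ and $a\in Q$. Then $\mu a\in W'$, so $\mu a\in W$. Thus $W'=W$.

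*Cogenerators.* Modulo $\sim_W$, the elements of $G_P$ are units and those of $P_P$ are nilpotent. So $q\in Q$ is a cogenerator exactly when, in $A$,
$$q\in D\quad\text{and}\quad Pq\cap D=\varnothing.$$
For such a $q$, choose a term $c$ with $cq\in\Omega$. The second condition prevents $c$ from coming from $UP$. So $c$ comes from $U$, and $q\in U\Omega$. Hence $q$ has stabilizer $H$ in $A$, as well as in $B$.

Finally, let $\Omega=\{w\}$. If $pw\mid w$ with $p\in P$, then every power of $p$ divides $w$, contrary to Lemma 3(b). So $w$ is a cogenerator. All cogenerators lie in $Uw$, so they divide one another. ∎

## 5. Proofs of the theorems

**Proof of Theorem A.** For each prime, choose one essential witness from each $U$-orbit that contains one. By Lemma 3(a), this gives finitely many pairs $(P,w)$, and they account for all the ideals $W_w^P$.

By Lemma 5, each $W_w^P$ is coprincipal with cogenerator $w$. Its cogenerators lie in $Uw$, so they are essential witnesses. At each of them, $I$ and $W_w^P$ have the same stabilizer, and hence the same $P$-mesoprime.

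Every $W_w^P$ contains $I$. Conversely, let $f\notin I$, and take $m$ and $P$ from Lemma 2. Choose a term $a$ of $mf\in A_P$ that is minimal under divisibility. Then $a$ is a corner, and clearing its denominator and scalar gives an essential witness $w\in Q$ in the orbit $Ua$. By Lemma 4(a), $mf\notin W_a^P=W_w^P$. Hence $f\notin W_w^P$, and the intersection equals $I$.

For the last assertion, group the chosen pairs according to $(P,H_w)$. Each group $\Omega$ satisfies
$$I\subseteq W_\Omega\subseteq W_w^P\qquad(w\in\Omega).$$
So $I=\bigcap_\Omega W_\Omega$, and Lemma 5 again shows that this is a combinatorial mesoprimary decomposition.

The groups correspond bijectively to the associated mesoprimes, because the mesoprime at $w$ determines $(P,H_w)$. Indeed, it is the kernel of the map
$$k[Q]\longrightarrow k[G_P]/\langle 1-h:h\in H_w\rangle$$
that sends $P$ to zero. The ideal on the right annihilates $w$, so it is proper, and it contains $1-u$ with $u\in U$ only if $u\in H_w$. Thus $P$ is the set of monomials in the mesoprime, and for $s,t\notin P$ we have $\lambda s/t\in H_w$ exactly when the mesoprime contains $\lambda s-t$. ∎

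**Proof of Theorem B.** Take $k=\mathbb F_2$ and $I=\langle a-b:a\sim b\rangle$. Then $A_P=k[\overline Q_P]$, the terms are the elements of $\overline Q_P$, and $U=G_P$ and $H_w=K_w$. For any binomial ideal $W$, the relation $a\sim_W b$ now means $a-b\in W$.

Lemma 4(b) says precisely that $W_w^P$ induces $\sim_w^P$. Key witnesses are essential, and being a key witness depends only on the $G_P$-orbit. So Lemmas 3(a) and 5 give finiteness and all the required properties of the components.

Each component coarsens $\sim$. If $a\not\sim b$, apply Lemma 2 to $f=a-b$. The nonzero socle element $ma-mb$ has exactly two terms. One of them, $w$, is not strictly divisible by the other, and is therefore a key witness. Lemma 4(a) gives $a-b\notin W_w^P$, that is, $a\not\sim_w^P b$. So the intersection equals $\sim$.

Finally, group orbit representatives of key witnesses according to $(P,K_w)$, and take the congruences induced by the ideals $W_\Omega$. As before, they form a key mesoprimary decomposition. The $P$-prime congruence at $w$ determines $P$, which is its nil class or is empty if there is none. It also determines $K_w$, which consists of the ratios of identified elements outside $P$. So there is exactly one component for each associated prime congruence. ∎

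## Appendix. Agreement with the wording of [KM]

**Characters and components.** The character of $I$ at a term $w$ is the homomorphism $\rho:K_w\to k^*$ with $gw=\rho(g)w$ in $A$ [KM, Definition 11.11]. Thus $H_w=\{\rho(g)^{-1}g:g\in K_w\}$, and the elements $1-h$ generate the ideal $I_\rho$ of [KM]. Our mesoprimes and the ideals $W_\Omega$ are therefore those of Definitions 11.7 and 12.14.

**Key witnesses.** Let $C=\{v\in\overline Q_P:pv=pw\text{ for all }p\in P\}$. Definition 4.7 requires that $C\neq\{w\}$ and that $w$ not be the unique maximal element of $C$ under divisibility. If this holds, then an element of $C$ strictly above $w$, or another maximal element, serves as our $v$.

Conversely, suppose that $w$ is the unique maximal element, and let $v\in C\setminus\{w\}$. Then $v$ strictly divides some $ev\in C$, where necessarily $e$ comes from $P_P$. Since $ev=ew$ is a multiple of $w$, maximality gives $ev\mid w$. Hence $v$ strictly divides $w$, and our condition fails too.

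**Prime congruences and component congruences.** We use these only at elements $w$ with $w\notin P_Pw$ in $\overline Q_P$. This holds for witnesses by Lemma 3(b), and for cogenerators by nilpotence.

For such $w$, consider the map $q\mapsto qw$ followed by the collapse of $P_Pw$ to a point. Its kernel is the $P$-prime congruence of Definition 5.1, and it is the congruence described in §2.

For such $w$, all units of $\overline Q_P$ also come from $G_P$. Besides joining all nondivisors of $w$, Definition 7.7 joins $a$ and $b$ when they differ by a unit and $ca=cb=w$ for some $c$. This holds exactly when $a\mid w$ and $b\in K_wa$, so it defines our $\sim_w^P$.
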